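# Correlations of finite order never force positive entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every ergodic Delone process of finite local complexity in $\mathbb R^d$ has exactly the same diffraction as an ergodic one of zero entropy. More generally, all correlations up to any fixed order can be kept exactly, at all distances, while the entropy is lowered to any prescribed value. The same holds for every ergodic finite-alphabet process on $\mathbb Z^d$. Consequently, every summable $k$-body lattice interaction has a ground state of zero entropy. Three examples show that the setting is sharp. Diffraction can force positive entropy if uniform patch frequencies are required, if finite local complexity is dropped, or if $\mathbb R^d$ is replaced by $\mathbb Q_2$.

## 1. Introduction

What does the diffraction of a structure say about its entropy?

A *point process* is a translation-invariant probability measure on locally finite sets $\Lambda\subset\mathbb R^d$. Its *entropy* $h$ is the Kolmogorov–Sinai entropy per unit volume. Its *autocorrelation* is the measure
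$$\gamma(B)=\mathbb E\,\#\{(u,u')\in\Lambda^2: u\in[0,1)^d,\ u'-u\in B\},$$
and its *diffraction* is $\hat\gamma$. Processes with the same diffraction are *homometric*.

An *FLC process* (finite local complexity) is a point process for which there are $R>0$ and a locally finite set $D$ such that, almost surely, $\Lambda-\Lambda\subset D$ and $\Lambda$ meets every ball of radius $R$. Every invariant measure on the hull of an FLC Delone set is an FLC process. The set has *uniform patch frequencies* (UPF) exactly when this measure is unique [S]. For finite $S\ni0$ put
$$\operatorname{freq}(S)=\mathbb E\,\#\{u\in[0,1)^d:u+S\subset\Lambda\}.$$
For an FLC process, $\gamma=\sum_z\operatorname{freq}(\{0,z\})\delta_z$.

### Previous results

Diffraction can certify order. Baake, Lenz and Richard [BLR] proved that a pure point diffractive FLC Delone set with UPF has zero topological entropy. Hauser [H] extended this to $\sigma$-compact locally compact abelian groups.

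Whether diffraction can certify disorder has been studied through examples.

- Höffe and Baake [HB] observed that the Rudin–Shapiro chain is homometric to fair coin tossing.
- Baake and Grimm [BG1, BG2] realised every entropy in $[0,\log2]$ with this diffraction, and gave higher-dimensional versions.
- Flaminio [F] constructed, for each $k$, a mixing zero-entropy process in which any $k$ variables are independent.
- Damanik and Strungaru [DS] recently gave further deterministic sequences with flat diffraction.

These constructions imitate the correlations of independent variables. For arbitrary pair correlations on $N$ sites, there is a distribution of entropy $O(\log N)$ with those correlations [AHSD]. This does not pass to infinite volume, because entropy is only upper semicontinuous and can jump up in the limit. To my knowledge, it was not known whether the pair correlations of a stationary binary sequence can force positive entropy.

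### New results

**Theorem 1.** Let $A$ be finite, let $\mu$ be an ergodic shift-invariant measure on $A^{\mathbb Z^d}$, and let $k\ge1$. For every $t\in[0,h(\mu)]$ there is an ergodic measure $\nu$ with $h(\nu)=t$ such that $(x_{v_1},\dots,x_{v_k})$ has the same law under $\nu$ and $\mu$ for all $v_1,\dots,v_k\in\mathbb Z^d$.

**Theorem 2.** Let $\mathbf P$ be an ergodic FLC process in $\mathbb R^d$, and let $k\ge2$. For every $t\in[0,h(\mathbf P)]$ there is an ergodic FLC process of entropy $t$ with the same value of $\operatorname{freq}(S)$ for all $|S|\le k$.

In particular, the entropies of the ergodic FLC processes homometric to $\mathbf P$ form an interval containing $0$.

Thus the Rudin–Shapiro phenomenon is universal. It occurs for every ergodic lattice gas and every ergodic FLC random tiling, with no assumption of mixing or decay of correlations.

Theorem 1 also gives a form of the third law of thermodynamics. Let $(\Phi_S)$ be a translation-invariant interaction on $A^{\mathbb Z^d}$ with $\sum_{S\ni0}\|\Phi_S\|_\infty/|S|<\infty$. A *ground state* is an invariant measure minimising the mean energy $\sum_{S\ni0}|S|^{-1}\int\Phi_S\,d\mu$.

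**Corollary 3.** If $\Phi_S=0$ whenever $|S|>k$, then there is an ergodic ground state of zero entropy. In particular, a unique ground state has zero entropy.

*Proof.* The mean energy is continuous and affine, so it has an ergodic minimiser. It depends only on the $k$-point marginals. Apply Theorem 1. ∎

Radin [R] constructed many-body interactions whose unique ground state has positive entropy. By Corollary 3, such examples need terms with arbitrarily many bodies, whatever their range. See [EKM] for the problem of realising ground states by few-body interactions.

**Theorem 4 (sharpness).**

(a) There is an FLC Delone set $\Lambda\subset\mathbb R$ with UPF and positive entropy such that every homometric FLC Delone set with UPF has the same patch frequencies as $\Lambda$ or $-\Lambda$.

(b) There is an ergodic process of Delone sets in $\mathbb R$, without FLC and with positive entropy, that is determined up to reflection by its diffraction among all ergodic point processes.

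(c) There is an ergodic FLC process in $\mathbb Q_2$ such that every homometric point process has positive entropy.

### Method

We cut space into large cubes and sort some of them periodically into $q$ classes. A correlation of low order misses at least one class. Section 2 shows how to recouple the classes so that the entropy drops while the joint law of any $q-1$ of them is exactly preserved. Section 3 turns this into Theorem 1. Sections 4 and 5 prove Theorems 2 and 4.

We use standard entropy theory for $\mathbb Z^d$-actions. This includes the Shannon–McMillan theorem, the variational principle, upper semicontinuity of entropy on $A^{\mathbb Z^d}$, and the integral formula for entropy over the ergodic decomposition. We also use that compact group extensions preserve entropy.

## 2. A recoupling lemma

Write $H$ for Shannon entropy and $\operatorname{KL}$ for relative entropy. Let $\alpha,\beta$ be probability measures on a finite set, and let $0\le w\le1$ be a function. The data processing inequality, applied to a coin with success probability $w$, gives
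$$\operatorname{KL}(\alpha\|\beta)\ \ge\ (\mathbb E_\alpha w)\log\frac1{\mathbb E_\beta w}-\log2. \tag{1}$$

Let $\pi$ be a probability measure of full support on a finite set $\Omega$, and let $q\ge2$. The *box norm* of $f:\Omega^q\to\mathbb C$ is defined by
$$\|f\|_\square^{2^q}=\mathbb E\prod_{\omega\in\{0,1\}^q}\mathcal C^{|\omega|}f(z_1^{\omega_1},\dots,z_q^{\omega_q}).$$
Here the $2q$ variables $z_j^0,z_j^1$ are independent with law $\pi$, and $\mathcal C$ is complex conjugation. We need three facts.

- **(B1)** $\|\cdot\|_\square$ is a norm, and $\|1\|_\square=1$.
- **(B2)** If $|g_j|\le1$ and $g_j$ does not depend on the $j$-th variable, then $|\mathbb E_{\pi^q}[fg_1\cdots g_q]|\le\|f\|_\square$.
- **(B3)** For an $n\times q$ array $z$ with rows $z_i$, put $F(z)=\prod_if(z_i)$. Regard $F$ as a function of the $q$ columns, each in $(\Omega^n,\pi^n)$. Then $\|F\|_\square=\|f\|_\square^n$.

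The first two are standard consequences of Cauchy–Schwarz [GT, Appendix B]. The third is immediate from the definition. Their use below follows ideas from multiparty communication complexity [BNS, VW]. The argument with zeros of a polynomial is in the spirit of the polynomial method for direct product theorems [KSW].

**Lemma 5.** For every $p\in(0,1)$ there is $E\subset\Omega^q$ with $\|1_E-p\|_\square^{2^q}\le q\max_\Omega\pi$.

*Proof.* Put each point in $E$ independently with probability $p$. If $z_j^0\ne z_j^1$ for all $j$, the $2^q$ factors in the definition of the norm are independent and centred. Otherwise their product is at most $1$, and this case has probability at most $q\max\pi$. So the bound holds on average over $E$. ∎

**Lemma 6 (recoupling).** Suppose $\|1_E-p\|_\square\le\rho$, where $0<2\rho\le p<1$. Let $Y$ be a finite-valued random variable and $Z$ a random $n\times q$ array with entries in $\Omega$. Let $\alpha$ be the law of $(Y,Z)$, and put
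$$\beta=\operatorname{law}(Y)\otimes\pi^{nq},\qquad \Delta=\operatorname{KL}(\alpha\|\beta).$$
Assume that
$$\frac n2\log\Big(\frac p\rho-1\Big)>2\Delta+(n+2)\log2. \tag{2}$$
Then there is a random pair $(Y',Z')$ with the following properties.

1. For each $j$, the pairs $(Y',Z')$ and $(Y,Z)$ have the same law once column $j$ is deleted.
2. The expected number of rows of $Z'$ lying in $E$ is at least $n/4$.

*Proof.* Let $J(z)$ be the number of rows of $z$ in $E$. Maximising $\mathbb E J(Z')$ subject to property 1 is a finite linear program, and $\alpha$ is feasible. By duality, its value is the minimum of $\mathbb E_\alpha Q$ over all functions
$$Q(y,z)=Q_1(y,z)+\dots+Q_q(y,z)\ \ge\ J(z),$$
where $Q_j$ is real and does not depend on column $j$. Suppose that such a $Q$ has $\mathbb E_\alpha Q<n/4$.

Put $w=\max(0,1-2|Q|/n)$. Since $Q\ge0$, we have $\mathbb E_\alpha w\ge1/2$. By (1),
$$\mathbb E_\beta w\ge\tfrac14e^{-2\Delta}. \tag{3}$$
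Consider the polynomial
$$f(\zeta)=\mathbb E_\beta\Big[w\prod_{i=1}^n\big(1+\zeta(1_E(z_i)-p)\big)\Big]
=\mathbb E_\beta\big[w\,(1+(1-p)\zeta)^{J}(1-p\zeta)^{n-J}\big].$$
Where $w>0$ we have $J\le Q<n/2$. Hence $f$ is divisible by $(1-p\zeta)^{\lceil n/2\rceil}$.

The triangle function is the Fourier transform of a probability density, the Fejér kernel. So $w$ is an average over $\theta\in\mathbb R$ of the functions
$$e^{i\theta Q}=\prod_{j=1}^qe^{i\theta Q_j}.$$
For fixed $y$ and $\theta$, apply (B2) with the columns as variables, followed by (B3) and (B1). Averaging gives
$$|f(\zeta)|\le\|1+\zeta(1_E-p)\|_\square^n\le(1+\rho|\zeta|)^n\qquad(\zeta\in\mathbb C).$$

Apply the maximum principle to $f(\zeta)/(1-p\zeta)^{\lceil n/2\rceil}$ on the disc $|\zeta|\le1/\rho$. On the boundary, $|1-p\zeta|\ge p/\rho-1\ge1$. Therefore
$$\mathbb E_\beta w=f(0)\le2^n(p/\rho-1)^{-n/2}.$$
Together with (3), this contradicts (2). ∎

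## 3. Lowering the entropy of a lattice process

For Delone sets we must also preserve the displacement between distant points. We therefore prove Theorem 1 in a form that includes a height function.

Fix an abelian group $\Gamma$ and maps $\nabla_1,\dots,\nabla_d:A\to\Gamma$. A *height function* for $x\in A^{\mathbb Z^d}$ is a map $\varphi:\mathbb Z^d\to\Gamma$ satisfying
$$\varphi(v+e_i)-\varphi(v)=\nabla_i(x_v)\quad\text{for all }v,i.$$
Let $X$ be the subshift of configurations that have a height function. For $x\in X$ put $c_x(u,v)=\varphi(v)-\varphi(u)$. This depends only on the restriction of $x$ to a box containing $u$ and $v$. The shift is $(T^ux)_v=x_{u+v}$.

Let $W\subset\mathbb Z^d$ be finite with $0\in W$. A *$(k,W)$-event* is a subset of $X$ obtained by choosing $v_1,\dots,v_k$ and prescribing $x|_{v_j+W}$ and $c_x(v_1,v_j)$ for every $j$. These events form a countable, translation-invariant family of clopen sets. Write $\mu\sim_{k,W}\nu$ if $\mu$ and $\nu$ agree on all of them.

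**Theorem 7.** Let $\mu$ be ergodic on $X$ and let $t\in[0,h(\mu)]$. For all $k$ and $W$ there is an ergodic $\nu\sim_{k,W}\mu$ with $h(\nu)=t$.

Theorem 1 is the case $\Gamma=0$, $W=\{0\}$. The main step is the following.

**Proposition 8.** Let $\mu$ be ergodic on $X$ with entropy $h>0$. Put $q=4k+1$, and let $m>q$ be an integer. Then there is an ergodic $\nu\sim_{k,W}\mu$ with
$$h-\frac qm\log|A|\ \le\ h(\nu)\ \le\ \Big(1-\frac{2^{-q-5}}m\Big)h.$$

*Proof.* Let $L>\operatorname{diam}W$ be a large integer and put $N=L^d$. The notation $o(N)$ refers to $L\to\infty$, uniformly in the number $n$ introduced below.

A *cube* is a set $u+[0,L)^d\subset\mathbb Z^d$ with *corner* $u\in L\mathbb Z^d$. Put
$$G=mL\mathbb Z\times(L\mathbb Z)^{d-1},\qquad B=[0,mL)\times[0,L)^{d-1}.$$
A *cell* is a $G$-translate of $B$. It consists of $m$ cubes, numbered $1,\dots,m$ along the first axis. The first $q$ are *active*. Let $S_j$ be the union of all cubes numbered $j$.

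**Step 1: a reference measure.** Let $\mu_L$ be the law of the pattern on a cube, and let $\Omega$ be its support. Then $H(\mu_L)=hN+o(N)$.

By the Shannon–McMillan theorem, the patterns of probability greater than $e^{-hN/2}$ have total mass $o(1)$. Let $\pi$ be the normalisation of $\min(\mu_L,e^{-hN/2})$. For large $L$ we have $\max\pi\le2e^{-hN/2}$. Also
$$\kappa:=\mathbb E_{\mu_L}[-\log\pi]\le H(\mu_L)+o(1)\cdot hN/2=hN+o(N).$$

Put
$$\eta=2^{-q-2}h,\qquad p=e^{-\eta N},\qquad \rho=2e^{-2\eta N}.$$
Lemma 5 gives $E\subset\Omega^q$ with $\|1_E-p\|_\square\le\rho$. By (B2), $\pi^q(E)\le p+\rho\le2p$ for large $L$.

**Step 2: recoupling in a box.** Let $F$ be a box with corner $0$ made of $n=s^d$ cells, $s$ in each direction. Sample $x$ from $\mu$. Let $Z_{ij}$ be the pattern on the $j$-th active cube of the $i$-th cell. Let $Y$ record the patterns on the inactive cubes of $F$, together with $c_x(0,u)$ for the corner $u$ of every cube of $F$.

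The increment $c_x(u,u+Le_i)$ takes at most $(L+1)^{|A|}$ values, since it depends only on how often each letter occurs along the segment. Thus
$$H(Y)\le n(m-q)H(\mu_L)+nm|A|\log(L+1).$$
Also $H(Y,Z)=H(x|_F)\ge nmhN$. The relative entropy in Lemma 6 therefore satisfies
$$\Delta=nq\kappa-H(Y,Z)+H(Y)\le n\cdot o(N).$$
Since $\log(p/\rho-1)=\eta N+O(1)$, condition (2) holds for all $n$ once $L$ is large.

Let $(Y',Z')$ be given by Lemma 6, and assemble its patterns into $x'\in A^F$. For $v\in F$, define $\varphi'(v)$ as follows. Start from the height that $Y'$ assigns to the corner of the cube containing $v$. Then add the increments prescribed by $x'$ along a fixed monotone path in that cube from the corner to $v$.

Applied to $(Y,Z)$, this recipe gives $c_x(0,v)$. Hence, for every $j\le q$,
$$(x'_v,\varphi'(v))_{v\in F\setminus S_j}\ \text{ has the same law as }\ (x_v,c_x(0,v))_{v\in F\setminus S_j}. \tag{4}$$
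Every pair of adjacent sites misses some $S_j$ with $j\le q$. So $\varphi'$ is almost surely a height function for $x'$ on $F$.

**Step 3: infinite volume.** Extend $x'$ outside $F$ by a fixed letter. Average the laws of $T^gx'$ over $g\in G\cap F$, and let $\lambda$ be a weak* limit point as $s\to\infty$. Then $\lambda$ is $G$-invariant and supported on $X$. By (4) and Lemma 6, it has two further properties.

(i) For each $j\le q$, the letters and height differences on $\mathbb Z^d\setminus S_j$ have the same joint law under $\lambda$ as under $\mu$.

(ii) The tuple $V$ of patterns on the $q$ active cubes of $B$ lies in $E$ with $\lambda$-probability at least $1/4$.

By (i), the pattern on each cube has law $\mu_L$. By (1) and (ii),
$$q\kappa-H_\lambda(V)=\operatorname{KL}(\operatorname{law}(V)\|\pi^q)\ge\tfrac14\log\frac1{2p}-\log2.$$
Write $h_G$ for the entropy of the $G$-action. We obtain
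$$h_G(\lambda)\le H_\lambda(V)+(m-q)H(\mu_L)\le mhN-\tfrac14\eta N+o(N).$$
Fix $L$ so large that
$$\frac{h_G(\lambda)}{mN}\le\Big(1-\frac{2^{-q-5}}m\Big)h. \tag{5}$$

**Step 4: an ergodic component.** For a $G$-invariant measure $\lambda'$, let $\overline{\lambda'}$ be the average of its translates by $u\in B$. It is $\mathbb Z^d$-invariant and has entropy $h_G(\lambda')/(mN)$. As $\lambda'$ runs through the $G$-ergodic decomposition of $\lambda$, the measures $\overline{\lambda'}$ give the ergodic decomposition of $\overline\lambda$.

A translate of $W$ meets at most two of the sets $S_j$. A union of $2k$ translates therefore misses some $S_j$ with $j\le q=4k+1$. By (i), $\overline\lambda\sim_{2k,W}\mu$.

Let $C$ be a $(k,W)$-event. The intersection of two translates of $C$ is a finite disjoint union of $(2k,W)$-events. So the function
$$\Big(r^{-d}\sum_{u\in[0,r)^d}1_C\circ T^u-\mu(C)\Big)^2$$
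has the same integral under $\overline\lambda$ as under $\mu$. This integral tends to $0$ as $r\to\infty$, because $\mu$ is ergodic. By the ergodic theorem, almost every ergodic component of $\overline\lambda$ gives $C$ measure $\mu(C)$. There are countably many $C$, so $\overline{\lambda'}\sim_{k,W}\mu$ for almost every $\lambda'$.

Next let $\psi$ be restriction to the inactive cubes. This is a $G$-factor map, and it lowers $h_G$ by at most $qN\log|A|$. The $G$-ergodic components of $\mu$ are finitely many translates of one another, each with $h_G=mNh$. Hence every ergodic component of $\psi_*\mu$ has entropy at least $mNh-qN\log|A|$.

By (i), $\psi_*\lambda=\psi_*\mu$. By uniqueness of the ergodic decomposition, $\psi_*\lambda'$ is one of these components for almost every $\lambda'$. Thus
$$h(\overline{\lambda'})\ge h-\frac qm\log|A|\quad\text{for almost every }\lambda'.$$
By (5), a set of $\lambda'$ of positive measure also satisfies the required upper bound. Choose $\lambda'$ with all three properties and put $\nu=\overline{\lambda'}$. ∎

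*Proof of Theorem 7.* Let $K$ be the set of ergodic measures $\nu\sim_{k,W}\mu$ with $h(\nu)\ge t$. It contains $\mu$. Ergodicity is a $G_\delta$ condition in the compact metrisable space of invariant measures. The other two conditions are closed, the last by upper semicontinuity. So $K$ is a nonempty Baire space.

For $\varepsilon>0$, the set $K_\varepsilon=\{\nu\in K:h(\nu)<t+\varepsilon\}$ is open in $K$. We show that it is dense.

Take $\nu\in K\setminus K_\varepsilon$ and a finite set $W'\supset W$. Choose $m>q$ with $(q/m)\log|A|<\varepsilon$. Starting from $\nu$, apply Proposition 8 with parameters $k,W',m$ repeatedly, as long as the entropy is at least $t+\varepsilon$. The entropies decrease geometrically, so the procedure stops. Each step loses less than $\varepsilon$, so the final measure lies in $K_\varepsilon$. It has the same marginal on $W'$ as $\nu$. Since $W'$ is arbitrary, $K_\varepsilon$ is dense.

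By Baire's theorem, $\bigcap_rK_{1/r}$ is nonempty. Its elements have entropy $t$. ∎

## 4. Proof of Theorem 2

**Coding.** The action of $r\mathbb Z^d$ on $\mathbf P$ is ergodic unless $r^{-1}\mathbb Z^d$ contains a nonzero eigenvalue of the $\mathbb R^d$-action. There are countably many eigenvalues, so this excludes only countably many $r$. After rescaling, we may assume that $\mathbb Z^d$ acts ergodically and that $\Lambda$ meets every cube $v+[0,1)^d$.

For $v\in\mathbb Z^d$, let $a_v$ be the lexicographically least point of $\Lambda$ in this cube. Put
$$P_v=(\Lambda\cap(v+[0,1)^d))-a_v,\qquad x_v=\big(P_v,\ (a_{v+e_i}-a_v)_{i\le d}\big).$$
Since $D$ is locally finite, $x_v$ takes values in a finite alphabet. Take $\Gamma=\mathbb R^d$ and let $\nabla_i$ read off the $i$-th displacement. Then $v\mapsto a_v$ is a height function, and the law $\mu$ of $x$ is ergodic on $X$.

The set $\Lambda$ is determined by $x$ and $a_0\bmod\mathbb Z^d$. In these coordinates, translation by $-v$ is
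$$(x,a_0)\mapsto(T^vx,\ a_0+c_x(0,v)).$$
This is a compact group extension, so $h(\mu)=h(\mathbf P)$. Theorem 7 gives an ergodic $\nu\sim_{k,\{0\}}\mu$ with $h(\nu)=t$.

**Decoding.** For $x\in X$, consider the offsets
$$c_x(0,v)+y-v\qquad(v\in\mathbb Z^d,\ y\in P_v).$$
Under $\mu$, any two offsets differ by less than $1$ in every coordinate. For each pair of sites this is a condition on $(2,\{0\})$-events. So it also holds $\nu$-almost surely.

Let $o(x)$ be the coordinatewise infimum of the offsets, and define
$$\Lambda'(x)=\bigcup_v\big(c_x(0,v)+P_v-o(x)\big).$$
The cocycle identity gives $o(T^ux)=o(x)-c_x(0,u)+u$. Hence $\Lambda'(T^ux)=\Lambda'(x)-u$.

Put $I_i=[0,1)$ if the infimum in coordinate $i$ is attained, and $I_i=(0,1]$ otherwise. By ergodicity, $I=\prod_iI_i$ is almost surely constant. The piece of $\Lambda'(x)$ with index $v$ lies in $v+I$. The pieces are therefore disjoint, and $x$ can be recovered from $\Lambda'(x)$. Thus $x\mapsto\Lambda'(x)$ is an isomorphism of $\mathbb Z^d$-systems.

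Let $\mathbf P'$ be the law of $\Lambda'(x)+U$, where $x$ has law $\nu$ and $U$ is independent and uniform on $[0,1)^d$. It is a factor of the suspension of $\nu$, so it is $\mathbb R^d$-invariant and ergodic. As a $\mathbb Z^d$-system it is a mixture of isomorphic copies of $\nu$. Hence $h(\mathbf P')=t$.

**Correlations.** Let $S=\{0,z_2,\dots,z_l\}$ with $l\le k$. Since the pieces are disjoint,
$$\operatorname{freq}_{\mathbf P'}(S)=\sum_y\sum_{v_2,\dots,v_l}\nu\big(y\in P_0,\ \ y+z_j\in c_x(0,v_j)+P_{v_j}\text{ for }2\le j\le l\big).$$
The same formula with $\mu$ gives $\operatorname{freq}_{\mathbf P}(S)$. The two sums agree term by term, because $\nu\sim_{k,\{0\}}\mu$.

Finally, agreement on $(2,\{0\})$-events gives $\Lambda'-\Lambda'\subset D$ almost surely, and $\Lambda'(x)$ meets every cube $v+I$. So $\mathbf P'$ is an FLC process. ∎

## 5. Proof of Theorem 4

### (a) Uniform patch frequencies

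We use a variant of Grillenberger's construction [G], together with a reference signal that can be recognised from pair correlations.

**The sequence.** Let $\mathcal W_0$ consist of $20$ letters. Given $\mathcal W_n$, fix $u_n\in\mathcal W_n$. Let $\mathcal W_{n+1}$ consist of the concatenations that use every word of $\mathcal W_n$ exactly once and begin with $u_n$. The number $b_n$ and length $\ell_n$ of these words satisfy
$$b_{n+1}=(b_n-1)!,\qquad \ell_{n+1}=b_n\ell_n.$$
Since $\log(b-1)!\ge b(\log b-2)$ and $\ell_n\ge20^n$, we have
$$\frac{\log b_n}{\ell_n}\ge\log20-2\sum_{j\ge0}20^{-j}>0.8. \tag{6}$$

By compactness there is a sequence $y$ whose restriction to every block $[j\ell_n,(j+1)\ell_n)$ belongs to $\mathcal W_n$. Put $s_v=\max\{n:\ell_n\mid v\}\bmod2$ for $v\ne0$, and $s_0=0$. Let $x^*=(s,y)$. Its alphabet $A$ has $21$ letters.

Each aligned block of $y$ of length $\ell_{n+1}$ contains each word of $\mathcal W_n$ once as an aligned subblock. On aligned blocks of length $\ell_n$, the sequence $s$ is always the same apart from its first entry. So the frequency of a word of length $r$ is the same in all aligned $\ell_{n+1}$-blocks of $x^*$, up to $O(r/\ell_n)$.

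It follows that the orbit closure of $x^*$ has a unique invariant measure $\mu$. Each letter $a$ has frequency $p_a>0$. By (6) and the variational principle, $h(\mu)>0$.

**Claim.** If an ergodic measure $\nu$ has the same two-point marginals as $\mu$, then its support meets the orbit closure of $x^*$.

We use the following consequence of the ergodic theorem. Let $\sigma$ be an ergodic $\{0,1\}$-valued process of mean $\delta>0$ with $\mathbb E\,\sigma(0)\sigma(v)=0$ whenever $\ell\nmid v$. Then its ones lie in a single random coset of $\ell\mathbb Z$, whose indicator is the $L^2$-limit
$$v\mapsto\frac1{\ell\delta}\lim_{M\to\infty}\frac1M\sum_{j=0}^{M-1}\sigma(v+j\ell). \tag{7}$$

Average the translates of $x^*$ jointly with the indicators of the sets $\ell_n\mathbb Z$, and take a weak* limit. This gives a stationary process $(x,I_1,I_2,\dots)$ in which $x$ has law $\mu$ and the $I_n$ are indicators of nested uniform cosets of $\ell_n\mathbb Z$. Put
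$$\sigma_n=I_{n+1}-I_{n+2}+I_{n+3}-\cdots.$$
At each site the sum is almost surely finite. The process $\sigma_n$ is $\{0,1\}$-valued with positive mean, and it is ergodic as a factor of an odometer. Moreover, $\sigma_0$ is the first component of $x$, $\sigma_n\le I_{n+1}$, and $\sigma_{n+1}=I_{n+1}-\sigma_n$.

By (7) and induction, all $\sigma_n(v)$ and $I_n(v)$ lie in the closed linear span $\mathcal H$ of the indicators $1[x_v=a]$. Equality of two-point marginals gives a shift-equivariant linear isometry $\mathcal U:\mathcal H\to L^2(\nu)$ sending each of these indicators to its counterpart. It fixes constants, so it preserves means.

Suppose $\mathcal U\sigma_n$ is $\{0,1\}$-valued, as it is for $n=0$. It is ergodic, being a factor of $\nu$, and it has the same mean and correlations as $\sigma_n$. By (7), $\mathcal UI_{n+1}$ is the indicator of the coset containing its ones. Hence $\mathcal U\sigma_{n+1}=\mathcal UI_{n+1}-\mathcal U\sigma_n$ is $\{0,1\}$-valued too. By induction, every $\mathcal UI_{n+1}(0)$ is the indicator of an event of positive probability.

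By construction, $I_{n+1}(0)=1$ implies $x_v=x^*_v$ for $1\le v<\ell_n$. Thus $I_{n+1}(0)$ is orthogonal to $1[x_v\ne x_v^*]$ for these $v$. Applying $\mathcal U$ shows that $\nu$ gives positive probability to the word $x^*|_{[1,\ell_n)}$. This holds for every $n$, and the claim follows by compactness.

**The Delone set.** Choose $t_a\in(0,1/2)$, $a\in A$, so that $1$ and the $t_a$ are rationally independent. Put
$$\Lambda=\{v+t_{x^*_v}:v\in\mathbb Z\}.$$
This is an FLC Delone set. Its hull is the suspension of the orbit closure of $x^*$, so it has UPF and positive entropy.

Let $\Lambda'$ be a homometric FLC Delone set with UPF. Sample a set $\Xi$ from its invariant measure, and let $\Sigma$ be the image of $\Xi$ in $\mathbb R/\mathbb Z$. By ergodicity, almost surely
$$\Sigma-\Sigma=\{t_a-t_b:a,b\in A\}.$$

Fix one element of $\Sigma$. Every other element differs from it by $t_a-t_b$ for a unique pair $(a,b)$ with $a\ne b$. By rational independence, any two of these pairs share their first entry or share their second entry. Hence all share the first entry or all share the second. Since every difference occurs, it follows that
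$$\Sigma=u+\{t_a:a\in A\}\quad\text{or}\quad\Sigma=u-\{t_a:a\in A\}.$$

Independence and $|A|\ge3$ make the sign and $u\in[0,1)$ unique. The sign is almost surely constant, and after a reflection we may assume it is $+$. Then $\Xi$ is the suspension of the ergodic set-valued process
$$x'_v=\{a:u+v+t_a\in\Xi\}.$$

For $a\ne b$, comparing the autocorrelations at $v+t_b-t_a$ gives
$$\mathbb P(a\in x'_0,\ b\in x'_v)=\mu(x_0=a,\ x_v=b). \tag{8}$$
Put $p'_a=\mathbb P(a\in x_0')$. Averaging (8) over $v$ gives $p'_ap'_b=p_ap_b$ for all $a\ne b$. Since $|A|\ge3$, this forces $p'=p$.

Equation (8) with $v=0$ gives $|x'_0|\le1$, and then $\sum_ap'_a=1$ gives $|x'_0|=1$. So $x'$ is an $A$-valued process. It has the same two-point marginals as $\mu$, the case $a=b$ following from (8) by subtraction.

By the claim, the hulls of $\Lambda'$ and $\Lambda$ intersect. Their intersection is compact and invariant, so it carries an invariant measure. Both hulls are uniquely ergodic, so their invariant measures coincide. ∎

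### (b) Infinite local complexity

The interval $(1,1.1)$ contains a rationally independent Cantor set [M]. Let $g$ be a homeomorphism from $\{0,1\}^{\mathbb Z}$ onto it. Consider the point process whose consecutive gaps, under its Palm measure, are $g(T^n\xi)$, where $\xi$ is a fair coin-tossing sequence. It is the special flow with roof $g$. So it is ergodic and, by Abramov's formula, has entropy $\log2/\int g>0$.

A homometric ergodic process has the same intensity $\gamma(\{0\})$ and no distances in $(0,1]$. Under its Palm measure, the expected number of points in $(1,1.1)$ is one. There is at most one such point, so there is exactly one. Its gaps are therefore $g(\xi_n)$, where each $\xi_n$ has the coin-tossing law.

On $(2,2.2)$, the measure $\gamma$ is carried by the sums $g(\xi)+g(T\xi)$. Rational independence gives $\xi_{n+1}=T^{\pm1}\xi_n$.

On $(3,3.3)$, it is carried by the sums $g(\xi)+g(T\xi)+g(T^2\xi)$ with $\xi$ aperiodic. Independence now gives $\xi_{n+2}\ne\xi_n$.

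Hence either $\xi_n=T^n\xi_0$ for all $n$, or $\xi_n=T^{-n}\xi_0$ for all $n$. By ergodicity, one alternative holds almost surely. The process is thus the original one or its reflection. ∎

### (c) The dyadic numbers

The definitions of Section 1 carry over to $\mathbb Q_2$, with $\mathbb Z_2$ in place of the unit cube. Let $B_n=2^{-n}\mathbb Z_2$, which has Haar measure $2^n$. As in [H], the entropy is
$$\sup_\alpha\limsup_{n\to\infty}2^{-n}H(\alpha_{B_n\cap\omega}).$$
Here $\alpha$ ranges over finite partitions, $\alpha_F$ is the join of its translates by $F$, and $\omega$ is any Delone set. We take $\omega$ to be a set of representatives for $\mathbb Q_2/B_1$. Like the examples in [H], our construction displaces blocks hierarchically.

**Construction.** Let $\mathcal T_1$ have four elements, and let $\mathcal T_{n+1}$ be the set of two-element subsets of $\mathcal T_n$. Since $|\mathcal T_{n+1}|\ge|\mathcal T_n|^2/3$, we have
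$$|\mathcal T_n|\ge(4/3)^{2^{n-1}}. \tag{9}$$
Choose a rationally independent family $\tau_T\in B_n\setminus B_{n-1}$, indexed by all $n\ge1$ and $T\in\mathcal T_n$. This is possible because each of these shells is uncountable. Let $\Gamma_n$ be the rational span of the $\tau_T$ of level at most $n$, with $\Gamma_0=0$.

For $T\in\mathcal T_1$ put $P_T=\{0,\tau_T\}$. For $T=\{S,S'\}$ of higher level, fix an order and put
$$P_T=P_S\cup(\tau_T+P_{S'}).$$
For $T\in\mathcal T_n$, the set $P_T$ has one point in each coset of $B_0$ in $B_n$.

Let $\Lambda\cap B_n$ have the law of $P_T+U$, where $T\in\mathcal T_n$ and $U\in B_n$ are independent and uniform. These laws are consistent and define a translation-invariant process. Its differences in $B_n\setminus B_{n-1}$ lie in the finite set
$$D_n=\bigcup_{T=\{S,S'\}\in\mathcal T_n}\pm(\tau_T+P_{S'}-P_S),$$
where $D_1=\{\pm\tau_T:T\in\mathcal T_1\}$. So it is an FLC process.

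To prove ergodicity, let $f$ be a bounded function of $\Lambda\cap B_j$, $j\ge1$. For $n\ge j$, its average over translations by $B_n$ is a function $f_n(T)$ of $T\in\mathcal T_n$, and
$$f_{n+1}(\{S,S'\})=\tfrac12\big(f_n(S)+f_n(S')\big).$$
Since $S,S'$ are sampled without replacement, $\operatorname{Var}f_{n+1}\le\frac12\operatorname{Var}f_n$. The averages converge to a constant, so the process is ergodic.

**Rigidity.** Consider any homometric process. It has intensity one, and almost surely its nonzero differences lie in $\bigcup_nD_n$. So it has exactly one point in every coset of $B_0$.

Let $Q,Q'$ be its point sets in the two halves of a coset of $B_n$. Both $Q-Q$ and $Q'-Q'$ lie in $\Gamma_{n-1}$. Hence $Q'-Q\subset D_n$ lies in a single coset of $\Gamma_{n-1}$. That coset is $\pm\tau_T+\Gamma_{n-1}$ for a unique $T\in\mathcal T_n$, which we call the *type* of the coset of $B_n$. Counting pairs gives
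$$\gamma(\tau_T+\Gamma_{n-1})=2^{-n}4^{n-1}\,\mathbb P(B_n\text{ has type }T).$$
So the type of $B_n$ is uniform on $\mathcal T_n$, as in the original process.

Now let $n\ge2$. Suppose the coset has type $\{S,S'\}$ and its halves have types $R,R'$. Reduce the inclusion $Q'-Q\subset\pm(\tau_T+P_{S'}-P_S)$ modulo $\Gamma_{n-2}$. It shows that a translate of $\{0,\tau_R\}+\{0,\tau_{R'}\}$ is contained in $\{0,\tau_S\}+\{0,\tau_{S'}\}$.

Independence gives $R,R'\in\{S,S'\}$. Also $R\ne R'$, because the vertices of a nondegenerate parallelogram contain no three-term progression. Thus $\{R,R'\}=\{S,S'\}$.

By induction, the type of $B_n$ is determined by the types of the cosets of $B_1$ inside it. Let $\alpha$ be the partition by the type of $B_1$. Then $H(\alpha_{B_n\cap\omega})\ge\log|\mathcal T_n|$. By (9), the entropy is at least $\frac12\log(4/3)$. ∎

## References

[AHSD] B. Albanna, C. Hillar, J. Sohl-Dickstein, M. DeWeese, *Minimum and maximum entropy distributions for binary systems with known means and pairwise correlations*, Entropy 19 (2017); arXiv:1209.3744.

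[BG1] M. Baake, U. Grimm, *Kinematic diffraction is insufficient to distinguish order from disorder*, Phys. Rev. B 79 (2009); arXiv:0810.5750.

[BG2] M. Baake, U. Grimm, *A comment on the relation between diffraction and entropy*, Entropy 14 (2012); arXiv:1205.0392.

[BLR] M. Baake, D. Lenz, C. Richard, *Pure point diffraction implies zero entropy for Delone sets with uniform cluster frequencies*, Lett. Math. Phys. 82 (2007); arXiv:0706.1677.

[BNS] L. Babai, N. Nisan, M. Szegedy, *Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs*, J. Comput. System Sci. 45 (1992).

[DS] D. Damanik, N. Strungaru, *Pseudorandomness and diffraction*, arXiv:2608.28917.

[EKM] A. van Enter, H. Koivusalo, J. Miękisz, *Sturmian ground states in classical lattice-gas models*, J. Stat. Phys. 178 (2020); arXiv:1906.12103.

[F] L. Flaminio, *Mixing k-fold independent processes of zero entropy*, Proc. Amer. Math. Soc. 118 (1993), 1263–1269.

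[G] C. Grillenberger, *Constructions of strictly ergodic systems I. Given entropy*, Z. Wahrscheinlichkeitstheorie verw. Gebiete 25 (1973).

[GT] B. Green, T. Tao, *Linear equations in primes*, Ann. of Math. 171 (2010).

[H] T. Hauser, *Pure point diffraction and entropy beyond the Euclidean space*, arXiv:2011.12880.

[HB] M. Höffe, M. Baake, *Surprises in diffuse scattering*, Z. Kristallogr. 215 (2000).

[KSW] H. Klauck, R. Špalek, R. de Wolf, *Quantum and classical strong direct product theorems and optimal time-space tradeoffs*, SIAM J. Comput. 36 (2007).

[M] J. Mycielski, *Independent sets in topological algebras*, Fund. Math. 55 (1964).

[R] C. Radin, *Disordered ground states of classical lattice models*, Rev. Math. Phys. 3 (1991).

[S] M. Schlottmann, *Generalized model sets and dynamical systems*, in Directions in Mathematical Quasicrystals, CRM Monograph Series 13, AMS, 2000.

[VW] E. Viola, A. Wigderson, *Norms, XOR lemmas, and lower bounds for polynomials and protocols*, Theory of Computing 4 (2008).
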